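\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prethm}{Main theorem}
\newtheorem*{precor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\on{\operatorname}
\def\colim{\operatorname*{colim}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\LL{\mathbb{L}}
\def\QQ{\mathbf{Q}}
\def\Ga{\mathbf{G}_a}
\def\Gm{\mathbf{G}_m}
\def\Hom{\on{Hom}}
\def\End{\on{End}}
\def\Perf{\on{Perf}}
\def\QCoh{\on{QCoh}}
\def\IndCoh{\on{IndCoh}}
\def\Vect{\on{Vect}_k}
\def\Sym{\on{Sym}}
\def\Spec{\on{Spec}}
\def\fib{\on{fib}}
\def\cof{\on{cof}}
\def\tr{\on{tr}}
\def\ch{\mathrm{ch}}
\def\at{\mathrm{at}}
\def\add{\mathrm{add}}
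\def\ind{\mathrm{ind}}
\def\cl{\mathrm{cl}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Calabi-Yau structures as additive symplectic forms\\ on the moduli of objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brav and Dyckerhoff construct shifted symplectic and Lagrangian structures on the moduli of objects $\M_C$ from absolute and relative Calabi-Yau structures on smooth dg categories. We weaken their hypothesis to a necessary and sufficient one, and we strengthen their construction to an isomorphism of spaces. Calabi-Yau structures on families of pseudo-perfect modules are the same thing as symplectic forms on $\M_C$ that are additive under direct sums, and these are a retract of all symplectic forms. The same holds for Lagrangian structures. The proof rests on a description of all differential forms on $\M_C$.
\end{abstract}

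\tableofcontents

\section{Introduction}

Over a field $k$ of characteristic zero, the moduli space of perfect complexes has two evident closed $2$-forms of degree $2$, namely $\ch_2$ and $\ch_1^2$. On the shifted tangent complex $\End(E)$ at a point $E$ they give the pairings
\[
\tr(ab) \qquad\text{and}\qquad 2\tr(a)\tr(b).
\]
Both $\ch_2$ and $\ch_2+\ch_1^2$ are symplectic in the sense of Pantev-To\"en-Vaqui\'e-Vezzosi \cite{ptvv}. Only the first is a Serre pairing, and only the first is additive in $E$.

Brav-Dyckerhoff \cite[Theorem 5.5]{bd2} generalised the first form to the moduli space $\M_C$ of pseudo-perfect modules \cite{tv} over a smooth dg category $C$. They proved that a left Calabi-Yau structure $k[d]\to HC^-(C)$ gives a symplectic form of degree $2-d$ on $\M_C$, and that a compatible relative structure on a functor $C\to D$ makes $\M_D\to\M_C$ Lagrangian. This leaves open which structures arise in this way, what they remember of the input, and what hypothesis is really needed. The aim of this paper is to answer these questions.

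Two notions enter the answer. First, for an affine scheme $U$ let $P_C(U)$ be the category of exact functors $C^c\to\Perf(U)$, so that $\M_C(U)$ is its underlying space. A \emph{Calabi-Yau structure on the family $P_C$} is a non-degenerate $S^1$-invariant trace
\[
HH(P_C(U)/U)\longrightarrow \O_U[-d],
\]
natural in $U$. Second, direct sum makes $\M_C$ a commutative monoid. An \emph{additive} closed $2$-form is a map of commutative monoids from $\M_C$ to the prestack of closed $2$-forms, and an additive isotropic structure is a nullhomotopy of such a map. The following summarises Theorem \ref{main} and Propositions \ref{left}, \ref{proper} and \ref{schemes}.

\begin{prethm}
Let $f:C\to D$ be a functor between smooth dg categories.
\begin{enumerate}
\item[(1)] The space of Calabi-Yau structures of dimension $d$ on $P_C$ is isomorphic to the space of additive symplectic forms of degree $2-d$ on $\M_C$. It is a retract of the space of all symplectic forms of that degree.
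\item[(2)] Fix such a structure. The space of compatible relative Calabi-Yau structures on $P_D\to P_C$ is isomorphic to the space of additive Lagrangian structures on $\M_D\to\M_C$. It is a retract of the space of all Lagrangian structures.
\item[(3)] Left Calabi-Yau structures on $C$ and on $f$ induce structures as in (1) and (2), and the resulting forms are those of Brav-Dyckerhoff. This step is also an isomorphism of spaces if each category is either proper or the category of ind-coherent sheaves on a separated scheme of finite type.
\end{enumerate}
\end{prethm}

The retractions show that no weaker hypothesis can give the conclusion of \cite{bd2}, even if additivity is not required. Smoothness is used in (1) and (2) only to make the tangent complexes perfect. The passage to families cannot be avoided: for general smooth $C$, the map from left Calabi-Yau structures to additive symplectic forms is neither injective nor surjective on components (Section \ref{limits}).

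For schemes we obtain a uniqueness statement, proved as Corollary \ref{volume}.

\begin{precor}
Let $X$ be a separated Gorenstein scheme of finite type and pure dimension $d$, and let $\M_X$ be the moduli space of perfect complexes with proper support. The space of additive symplectic forms of degree $2-d$ on $\M_X$ is discrete, and is the set of trivialisations of $K_X$.
\end{precor}

The method also describes the forms that are not additive. In the proper case it gives Corollary \ref{hodge}, an analogue for all such categories of the description by Atiyah-Bott \cite{ab} of the cohomology of the stack of bundles on a curve.

\begin{precor}
For $C$ smooth and proper, the Hodge cohomology $\bigoplus_p H^*(\M_C,\wedge^p\LL)$ is the free graded commutative algebra over $H^*(\M_C,\O)$ on one copy of $HH_*(C)$ in each form degree $p\geq1$.
\end{precor}

\begin{rem}
The closest earlier work is \cite{bd2}. Other constructions of symplectic forms from Calabi-Yau structures are due to To\"en \cite[5.3]{toen} and Yeung \cite{yeung}. Pridham \cite{pridham} gives a non-commutative refinement, and in particular constructs forms from invariant traces on a fixed locally proper category. Huynh \cite{huynh} extends the absolute case of \cite{bd2} over a base, and Christ-Lampetti \cite{cl} and Lampetti-Morstabilini \cite{lm} supply new Lagrangians. These works construct forms, whereas our concern is to classify them.

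Several of our tools are borrowed. Definition \ref{cydef} is a version in families of the right Calabi-Yau structures of \cite{bd1}. That primitive classes should be cyclic is the lesson of the Loday-Quillen-Tsygan theorem \cite[Chapter 10]{loday}. Theorem \ref{invariant} is modelled on the theorems of Dundas-McCarthy \cite{dm} and Scorichenko that express stable $K$-theory by functor homology. From that subject we take the sum-diagonal adjunction and Pirashvili's vanishing of diagonal functors; see \cite{ffps}. Scaling a morphism to zero is used by Blanc \cite{blanc} for the Betti realisation of $\M_C$, and homotopies parametrised by $\mathbf A^1/\Gm$ appear in \cite{ahi}. Obtaining forms as traces of monodromy is the method of To\"en-Vezzosi \cite{tvchern}.
\end{rem}

Here is the idea of the proof. A $p$-form on $\M_C$ is a symmetric function of $p$ endomorphisms $a_1,\dots,a_p$ of a variable object $E$. As in the invariant theory of matrices, one expects every such function to be built from traces of words in the $a_i$, with functions of $E$ as coefficients. For functions compatible with all morphisms between objects, this is essentially the Yoneda lemma. A form is only compatible with isomorphisms. But every morphism can be scaled to zero, and in a stable category an arrow can be scaled in more than one way, by rotating its triangle. Comparing two such scalings shows that the difference consists exactly of the coefficients. Additivity then removes both the non-constant coefficients and the products of several traces.

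Section \ref{families} introduces families of categories and their traces. Section \ref{invsec} contains the computation of forms, Corollary \ref{allforms}. Section \ref{addsec} identifies the additive closed forms in Theorem \ref{additive}. Section \ref{sympsec} deals with non-degeneracy and with the comparison to \cite{bd2}, and Section \ref{examples} treats examples.

\medskip
\noindent{\bf Conventions}

The field $k$ has characteristic zero. As in \cite{bd2}, all categorical and geometric notions are derived, equivalences are called isomorphisms, and the standard models for the circle action on Hochschild chains are identified. A dg category $C$ is compactly generated, with compact objects $C^c$, and functors between dg categories preserve colimits and compact objects. We write $\Hom_{C^e}$ and $\otimes_{C^e}$ for operations on bimodules. The space underlying a complex $V$ is $|V|$. The letter $U$ denotes an affine scheme, and $U_N$ is its trivial square-zero extension by a connective module $N$. Questions of size are handled by fixing universes.

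\section{Families of dg categories}\label{families}

In this section we set up a form of homology for prestacks and define Calabi-Yau structures in families. The statements needed later are Lemmas \ref{theta} and \ref{linear}.

\subsection{Presheaves of modules}

Let $\O$ be the presheaf of rings $U\mapsto\Gamma(U,\O_U)$ on affine schemes. By an {\bf $\O$-module} we mean a presheaf of modules over it, with no condition of descent or quasi-coherence. Colimits and tensor products are computed objectwise. We put $N^*=\Hom_\O(N,\O)\in\Vect$.

A prestack $X$ and a sheaf $V\in\QCoh(X)$ define $\O$-modules
\[
\br{X,V}(U)=\colim_{x\in X(U)}x^*V,\qquad \br X=\br{X,\O_X}.
\]
This construction is the left adjoint of restriction to affines over $X$, applied to $V$. Hence
\begin{equation}\label{homology}
\br{X,V}^*\simeq\Hom_X(V,\O_X),\qquad \br{X,V}\otimes\br{X',V'}\simeq\br{X\times X',V\boxtimes V'}.
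\end{equation}
For pointed $X$ we write $\br X=\O\oplus\br X_{\rm red}$.

A map of $\O$-modules is a {\bf weak isomorphism} if $(-\otimes W)^*$ inverts it for every $\O$-module $W$. It is enough to test $W=\br U$, since these generate under colimits and shifts. Weak isomorphisms satisfy two-out-of-three and are stable under colimits and tensor products.

Let $\Theta=\mathbf A^1/\Gm$ be the stack of pairs $(L,t)$ of a line bundle and a section. It has $k$-points $0=(k,0)$ and $1=(k,1)$.

\begin{lem}\label{theta}
The module $\br{\Theta,L^w}$ is weakly zero for $w>0$. The maps $\O\to\br\Theta$ given by $0$ and $1$ become homotopic after applying $(-\otimes W)^*$, for any $W$.
\end{lem}

\begin{proof}
The complex $\Gamma(\Theta\times U,L^{-w})$ is the part of degree $-w$ in $\O(U)[t]$. It vanishes for $w>0$ and is $\O(U)$ for $w=0$. This gives the first claim and shows that $\br\Theta\to\O$ is a weak isomorphism. Both maps in the second claim are sections of it.
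\end{proof}

The next lemma is the characteristic zero case of Breen's computation of the self-extensions of the additive group \cite{breen}.

\begin{lem}\label{breen}
Multiplication $\O\otimes_\QQ\O\to\O$ is a weak isomorphism, where $\O$ acts on the left factor.
\end{lem}

\begin{proof}
As a presheaf of spectra, $\O$ is $\colim_n\Sigma^{\infty-n}B^n\Ga$. Therefore
\[
\O\otimes_\QQ\O\simeq\colim_n\br{B^n\Ga}_{\rm red}[-n].
\]
For odd $n$ the cohomology of $B^n\Ga$ is exterior on the tautological class \cite{affines}, so $\Gamma(B^n\Ga\times U,\O)=\O(U)\oplus\O(U)[-n]$. Thus each odd term of the colimit maps to $\O$ by a weak isomorphism.
\end{proof}

\subsection{Admissible families and their moduli}

A {\bf family of categories} is a presheaf $P$ of small idempotent complete stable categories on affine schemes which is a module over $\Perf(-)$. For $E,F\in P(U)$ we have a complex of morphisms $H_P(E,F)\in\QCoh(U)$, also written $H(E,F)$. The {\bf moduli space} $\M_P$ sends $U$ to the underlying space of $P(U)$. Its universal object is denoted $\E$.

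\begin{defi}
The family $P$ is {\bf admissible} if
\begin{enumerate}
\item[(a)] the complexes $H(E,F)$ are perfect and commute with base change, and
\item[(b)] $P(U_N)\simeq P(U)\times_{P(U_{N[1]})}P(U)$ for every connective module $N$.
\end{enumerate}
\end{defi}

\begin{ex}
For a dg category $C$, let $P_C(U)$ be the category of exact $k$-linear functors $C^c\to\Perf(U)$. Its moduli space is $\M_C$. Condition (b) is inherited from $\Perf(-)$, for which see \cite[16.2]{sag}. We have
\[
H(E,F)=\Hom_{C^e}(C,\Hom_U(E,F)),
\]
where $\Hom_U(E,F)$ is the bimodule $(x,y)\mapsto E(x)^\vee\otimes F(y)$. So (a) holds when the diagonal bimodule is compact, that is, when $C$ is smooth.
\end{ex}

Let $P$ be admissible and $\M=\M_P$. By (b), a derivation of $\M$ at $E$ with values in $N$ is an automorphism of the pullback of $E$ to $U_{N[1]}$ that is trivialised on $U$. By (a), these form the space $|\End(E)\otimes N[1]|$. Thus $\M$ has a perfect cotangent complex, with
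\[
\LL_\M[1]\simeq\End(\E)^\vee .
\]
Let $\at$ be the corresponding section of $\End(\E)\otimes\LL_\M[1]$. For $E\in P(U)$, its image in $\End(E)\otimes\LL_U[1]$ is the Atiyah class $\at_E$. Explicitly, the universal derivation defines a loop in the space of maps $U_{\LL_U[1]}\to U$, and the monodromy of $E$ around this loop is $1+\at_E$.

We write
\[
\Omega^p(P)=\lim_{U\to\M}\Gamma(U,\Sym^p(\LL_U[1])),
\]
so that $|\Omega^p(P)[n-p]|$ is the space of $p$-forms of degree $n$. For any prestack $X$ with a perfect cotangent complex, the map $\Gamma(X,\wedge^p\LL_X)\to\lim_{U\to X}\Gamma(U,\wedge^p\LL_U)$ is an isomorphism. This is \cite[Proposition 1.14]{ptvv} for locally Artin stacks, which covers $\M_C$ for $C$ of finite type, and is due to Calaque-Safronov \cite{cs} in general. With \eqref{homology} it gives
\begin{equation}\label{forms}
\Omega^p(P)\simeq\big(\br{\M,\End(\E)^{\otimes p}}^*\big)_{S_p},
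\end{equation}
where a functional corresponds to its value on $\at^{\otimes p}$.

\subsection{Traces and Calabi-Yau structures}

Relative Hochschild chains form an $\O$-module with $S^1$-action. We call its dual the {\bf complex of traces}:
\[
h_P(U)=HH(P(U)/U),\qquad T(P)=h_P^*.
\]
The class in $h_P$ of an endomorphism $a$ is written $[a]$. For a map of admissible families $g:Q\to P$ and objects $E,F\in Q(U)$, put
\[
h_{P/Q}=\cof(h_Q\to h_P),\qquad H_{P/Q}(E,F)=\cof\big(H_Q(E,F)\to H_P(gE,gF)\big).
\]

\begin{defi}\label{cydef}
A {\bf Calabi-Yau structure of dimension $d$} on $P$ is an $S^1$-equivariant map $\tau:h_P\to\O[-d]$ such that all the pairings
\[
H_P(F,E)\otimes H_P(E,F)\to\O_U[-d],\qquad a\otimes b\mapsto\tau[ab],
\]
are perfect. A {\bf compatible relative Calabi-Yau structure} on $g$ is an equivariant extension $\eta:h_{P/Q}\to\O[-d]$ of $\tau$ such that all the pairings
\begin{equation}\label{relpair}
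H_Q(F,E)\otimes H_{P/Q}(E,F)\to\O_U[-d],\qquad a\otimes b\mapsto\eta[ab],
\end{equation}
are perfect.
\end{defi}

The structures $\tau$ form a union of components of $|T(P)^{S^1}[-d]|$. The pairs $(\tau,\eta)$ form a union of components of $|\fib(T(P)\to T(Q))^{S^1}[-d]|$.

We shall also need coefficients. A {\bf $P$-bimodule} $N$ consists of $U$-linear functors $P(U)^{\rm op}\otimes_UP(U)\to\QCoh(U)$ with coherent base change maps, which need not be invertible. It has Hochschild chains $h_P(N)$, with value $HH(P(U)/U;N)$ at $U$. Forgetting all linear structure on $P(U)$, we can also form the ordinary coend $\int^XN(X,X)$ at each $U$.

\begin{lem}\label{linear}
The natural map $\int^XN(X,X)\to h_P(N)$ is a weak isomorphism.
\end{lem}

\begin{proof}
Put $R=\O(U)$ and $\mathcal A=P(U)$. The ordinary coend is $HH(\mathcal A/\QQ;N)$; compare \cite{dm}. To see this, note that both sides preserve colimits of bi-exact functors $N$, so it suffices to check that $\int^XH(X,a)\otimes_\QQ F(X)\simeq F(a)$ for exact $F$. As a spectrum, $H(X,a)$ is $\colim_n\Sigma^{\infty-n}\on{Map}(X,a[n])$. By the Yoneda lemma the coend is then $\colim_nF(a[n])[-n]=F(a)$.

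Now let $A=HH(\O/\QQ)$ and $J=\int^XN(X,X)$. The change of base ring formula for Hochschild chains identifies our map with $J\to J\otimes_A\O$. The terms of the cyclic bar construction for $A$ are tensor powers of $\O\otimes_\QQ\O$ over $\O$. So $A\to\O$ is a weak isomorphism by Lemma \ref{breen}, and hence so is its section $\O\to A$. Consequently $J$ maps by a weak isomorphism to each term $J\otimes A^{\otimes n}$ of the bar construction for $J\otimes_A\O$.
\end{proof}

\section{Invariant theory on the moduli of objects}\label{invsec}

In this section we compute the right side of \eqref{forms}. Fix an admissible family $P$ and an integer $p\geq1$, and abbreviate
\[
\M=\M_P,\qquad h=h_P,\qquad B(X,Y)=H(X,Y)^{\otimes p}.
\]

\subsection{From isomorphisms to all morphisms}

Let $\M_n$ be the prestack of chains $X_0\to\dots\to X_n$ in $P$, and put $N_n=\br{\M_n,B(X_n,X_0)}$. These form a simplicial $\O$-module whose colimit is the coend $\int^XB(X,X)$; see \cite{haugseng}. Note that $N_0=\br{\M,\End(\E)^{\otimes p}}$.

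\begin{prop}\label{key}
The following composite, whose first arrow comes from the diagonal of $\M$, is a weak isomorphism:
\[
N_0\longrightarrow\br\M\otimes N_0\longrightarrow\br\M\otimes\int^XB(X,X).
\]
\end{prop}

\begin{proof}
Write points of $\M_{n+1}$ as $A\to X_0\to\dots\to X_n$. The modules $N_{n+1}$, with simplicial operators acting on the indices $0,\dots,n$ only, form the d\'ecalage of $N_\bullet$. Its colimit is $N_0$, through the degeneracy $N_0\to N_1$. There is a simplicial map $N_{\bullet+1}\to\br\M\otimes N_\bullet$ that records $A$ and deletes it from the chain. On colimits it induces the map in the statement. In degree $n$ it is the composite
\[
\br{\M_{n+1},B(X_n,A)}\xrightarrow{\ \alpha\ }\br{\M_{n+1},B(X_n,X_0)}\xrightarrow{\ \beta\ }\br{\M\times\M_n,B(X_n,X_0)}.
\]
It suffices to show that $\alpha$ and $\beta$ are weak isomorphisms.

For $\beta$, regard a point of $\M_{n+1}$ as a triple $(X_\bullet,A,v:A\to X_0)$. Setting $v=0$ gives a section $s$ of $\beta$. Consider the map over $\M_n$
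\[
\Theta\times\M_{n+1}\to\M_{n+1},\qquad (L,t;X_\bullet,A,v)\mapsto(X_\bullet,L^{-1}\otimes A,tv).
\]
It preserves the coefficients $B(X_n,X_0)$. At $1$ it induces the identity and at $0$ it induces $s\beta$. By Lemma \ref{theta}, the maps $s$ and $\beta$ become inverse after applying $(-\otimes W)^*$.

For $\alpha$, let $Y=\cof(v)$. Since $P(U)$ is stable, a point of $\M_{n+1}$ is equally a triple $(X_\bullet,Y,u:X_0\to Y)$. There is a fibre sequence
\[
H(X_n,Y)[-1]\to H(X_n,A)\to H(X_n,X_0).
\]
Hence the fibre of $B(X_n,A)\to B(X_n,X_0)$ is a finite extension of shifts of the sheaves
\[
V_w=H(X_n,Y)^{\otimes w}\otimes H(X_n,X_0)^{\otimes(p-w)},\qquad 1\leq w\leq p.
\]
Now use the second scaling
\[
m:\Theta\times\M_{n+1}\to\M_{n+1},\qquad (L,t;X_\bullet,Y,u)\mapsto(X_\bullet,L\otimes Y,tu).
\]
We have $m^*V_w=L^w\boxtimes V_w$, and $m$ is the identity at $1$. So the identity of $\br{\M_{n+1},V_w}$ factors through $\br{\Theta,L^w}\otimes\br{\M_{n+1},V_w}$, which is weakly zero by Lemma \ref{theta}. Thus the fibre of $\alpha$ is weakly zero.
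\end{proof}

\subsection{Differential forms as products of traces}

For $\sigma\in S_p$, let $h^\sigma(U)$ be the relative Hochschild chains of $P(U)^{\otimes p}$ with coefficients in the bimodule $\bigotimes_iH(X_i,Y_{\sigma(i)})$. It is a tensor product over the cycles of $\sigma$. The factor for a cycle of length $q$ is computed by the $q$-fold edgewise subdivision of the cyclic bar construction. That factor is therefore $h$, and rotation of the cycle acts on it through $\mathbf Z/q\subset S^1$.

The object $(E,\dots,E)$ gives a map $\End(E)^{\otimes p}\to h^\sigma(U)$. It takes $a_1\otimes\dots\otimes a_p$ to the tensor product, over the cycles of $\sigma$, of the classes of the composites of the $a_i$ around each cycle. Recording $E$ as well, we obtain an $S_p$-equivariant map, natural in $P$,
\[
\Phi:\br{\M,\End(\E)^{\otimes p}}\longrightarrow\br\M\otimes\bigoplus_{\sigma\in S_p}h^\sigma .
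\]

\begin{thm}\label{invariant}
The map $\Phi$ is a weak isomorphism.
\end{thm}

\begin{proof}
The diagonal $\Delta:P(U)\to P(U)^p$ is left adjoint to direct sum. For any functor $G$ on $(P(U)^p)^{\rm op}\times P(U)$, the unit of this adjunction induces an isomorphism
\[
\int^XG(\Delta X,X)\simeq\int^{X_1,\dots,X_p}G\big((X_i),\textstyle\bigoplus_jX_j\big).
\]
Indeed, both sides preserve colimits in $G$, and for representable $G$ this is the adjunction itself. Taking $G((X_i),Y)=\bigotimes_iH(X_i,Y)$, we find
\[
\int^XB(X,X)\simeq\bigoplus_{\sigma}\int^{X_1,\dots,X_p}\bigotimes_iH(X_i,X_{\sigma(i)}),
\]
where $\sigma$ runs over all maps from $\{1,\dots,p\}$ to itself.

If $j$ is not in the image of $\sigma$, then $X_j$ occurs only contravariantly. The coend over $X_j$ is then a colimit over $P(U)^{\rm op}$. It equals the value at the final object $0$, which vanishes. If $\sigma$ is a permutation, Lemma \ref{linear}, applied to one variable at a time, shows that the summand maps to $h^\sigma$ by a weak isomorphism.

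The unit $X\to X^{\oplus p}$ is the diagonal. So the resulting weak isomorphism $\int^XB(X,X)\to\bigoplus_{\sigma\in S_p}h^\sigma$ restricts on $N_0$ to the maps used to define $\Phi$. Now apply Proposition \ref{key}.
\end{proof}

For a partition $\lambda=(q_1,\dots,q_\ell)$ of $p$, let $\on{Aut}(\lambda)\subset S_\ell$ be the group permuting equal parts.

\begin{cor}\label{allforms}
There is an isomorphism, natural in $P$,
\[
\bigoplus_{\lambda=(q_1,\dots,q_\ell)}\big((\br\M\otimes h^{\otimes\ell})^*\big)_{\on{Aut}(\lambda)}\ \simeq\ \Omega^p(P).
\]
It sends a functional $\xi$ in the summand $\lambda$ to the form $\xi(\E;[\at^{q_1}],\dots,[\at^{q_\ell}])$.
\end{cor}

\begin{proof}
Dualise $\Phi$, take $S_p$-coinvariants and use \eqref{forms}. The permutations of cycle type $\lambda$ contribute the coinvariants of $(\br\M\otimes h^{\otimes\ell})^*$ under the centraliser $(\prod_i\mathbf Z/q_i)\rtimes\on{Aut}(\lambda)$. The first factor acts through the connected group $(S^1)^\ell$, and hence trivially on cohomology. In characteristic zero it can therefore be omitted.
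\end{proof}

\section{Traces and additive forms}\label{addsec}

We now attach closed forms to invariant traces, and show that these are exactly the additive closed forms.

\subsection{Closed forms from traces}

We recall the description of closed forms in \cite[5.1--5.2]{bd2}. The loop space $LU$ is also the space of maps $B\Ga\to U$. The resulting $\Gm$-action makes
\[
\Gamma(LU,\O)\simeq\prod_{q\geq0}\Gamma(U,\Sym^q(\LL_U[1]))
\]
a graded $S^1$-complex. Let $\Omega^{p,\cl}(P)$ be the limit, over $U\to\M_P$, of the weight $p$ part of its graded negative cyclic complex. Then $|\Omega^{p,\cl}(P)[n-p]|$ is the space of closed $p$-forms of degree $n$.

In terms of mixed complexes, the invariants of an $S^1$-complex $V$ are $V[[u]]$, with $u$ of cohomological degree $2$. They have a complete filtration $\on{Fil}^i$ by powers of $u$, with graded pieces $V[-2i]$. For graded $V$, the projection to weight $p$ keeps the weight $p+i$ part of the coefficient of $u^i$. In particular $\Omega^{p,\cl}$ has a complete filtration with graded pieces $\Omega^{p+i}[-2i]$, for $i\geq0$.

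The Hochschild chains of the linearisation of a space are, equivariantly, the chains on its free loop space \cite[7.3]{loday}. So the inclusions $\M_P(U)\to P(U)$ give an $S^1$-equivariant map $\br{L\M_P}\to h_P$. It sends an object with an automorphism $\gamma$ to $[\gamma]$. Dualising, we get equivariant maps
\begin{equation}\label{kappa}
\kappa:T(P)\longrightarrow\Gamma(L\M_P,\O)\longrightarrow\lim_{U\to\M_P}\Gamma(LU,\O).
\end{equation}
Projection to weight $p$, before or after taking invariants, defines natural transformations
\[
\kappa_p:T\to\Omega^p,\qquad \tilde\kappa_p:T^{S^1}\to\Omega^{p,\cl}.
\]
By construction $\tilde\kappa_p$ is filtered, and
\begin{equation}\label{graded}
\on{gr}^i\tilde\kappa_p=\kappa_{p+i}[-2i].
\end{equation}

The following lemma expresses the familiar fact that monodromy is the exponential of the Atiyah class; compare \cite[Proposition 5.3]{bd2}.

\begin{lem}\label{exp}
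There is a homotopy $\kappa_p(\tau)\simeq\frac1{p!}\tau[\at^p]$, natural in $P$ and $\tau$.
\end{lem}

\begin{proof}
Consider the ring
\[
\mathcal R=\prod_{q\geq0}\pi_0\lim_{(P,U,E)}\Gamma\big(U,\End(E)\otimes\Sym^q(\LL_U[1])\big),
\]
where the limit is over admissible families $P$, affines $U$ and objects $E\in P(U)$. The monodromy of the pullback of $E$ to $LU$ is an element $\gamma=\sum_q\gamma_q$ of $\mathcal R$, and $\kappa_p(\tau)=\tau[\gamma_p]$. We have $\gamma_0=1$, and $\gamma_1$ is the Atiyah class.

The degree $2$ map of the based circle takes $\gamma$ to $\gamma^2$. It acts on $LU$ as $2\in\Gm$, so $\gamma^2=\sum_q2^q\gamma_q$. For $q\geq2$ this reads
\[
(2^q-2)\gamma_q=\sum_{0<i<q}\gamma_i\gamma_{q-i}.
\]
By induction $\gamma_q=\gamma_1^q/q!$. An equality in $\mathcal R$ provides a natural homotopy.
\end{proof}

\subsection{Linearisation}

Admissible families have a zero object and finite biproducts. For a finite pointed set $S$, the sum of copies of $P$ indexed by the non-base points is functorial in $S$ in two ways. It is covariant by forming direct sums of objects, and we then write it $S\otimes P$. It is contravariant by repeating objects, and we then write it $P^S$.

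Let $G$ be a contravariant functor from admissible families to $\Vect$, with $G(0)=0$. Evaluating on simplicial spheres $S^n$, we define
\[
G_\add(P)=\lim_n\ \lim_\Delta G(S^n\otimes P)[n],\qquad
G_\ind(P)=\colim_n\ \colim_{\Delta^{\rm op}}G(P^{S^n})[-n].
\]
These are derived versions of primitives and indecomposables. The terms with $n=0$ give maps $G_\add\to G\to G_\ind$. Both constructions are exact in $G$, and the first preserves limits.

The spectrum associated with the commutative monoid $\M_P$ is $\colim_n\Sigma^{\infty-n}B^n\M_P$, and $B^n\M_P$ is the realisation of $\M_{S^n\otimes P}$. Hence for $p\geq1$ the space $|\Omega^{p,\cl}_\add(P)[n-p]|$ is the space of maps of commutative monoids $\M_P\to\mathcal A^{p,\cl}(-,n)$. These are the {\bf additive closed $p$-forms} of degree $n$.

Call $G$ {\bf diagonal} if $G(P)=G'(P,P)$ for a functor $G'$ that vanishes when either argument is zero.

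\begin{lem}\label{stabilise}
If $G$ preserves finite sums, then $G_\add\simeq G\simeq G_\ind$. If $G$ is a retract of a diagonal functor, then $G_\add=G_\ind=0$.
\end{lem}

\begin{proof}
Both constructions have the following form. We start with a reduced functor $A$ from finite pointed sets to $\Vect^{\rm op}$ or to $\Vect$, and extend it to pointed spaces by sifted colimits. We then take $\colim_nA(S^n)[-n]$ along the assembly maps $S^1\otimes A(X)\to A(S^1\wedge X)$. If $G$ preserves sums, then $A(X)=X\otimes A(S^0)$ and the assembly maps are invertible. If $G$ is diagonal, then $A(X)=A'(X,X)$, and the assembly map factors as
\[
S^1\otimes A'(X,X)\to(S^1\wedge S^1)\otimes A'(X,X)\to A'(S^1\wedge X,S^1\wedge X).
\]
The first arrow is induced by the diagonal $S^1\to S^2$, which is null.
\end{proof}

In Corollary \ref{allforms}, use the zero object to split $\br\M=\O\oplus\br\M_{\rm red}$ in the summand $\lambda=(p)$. We obtain a natural decomposition
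\begin{equation}\label{split}
\Omega^p\simeq T\oplus\Omega^p_{\rm dec}.
\end{equation}
By Lemma \ref{exp} we may rescale it so that the inclusion of $T$ is $\kappa_p$. The complement is the sum of $(\br\M_{\rm red}\otimes h)^*$ and of retracts of $(\br\M\otimes h^{\otimes\ell})^*$ with $\ell\geq2$. Each of these duals is diagonal, because $\br\M_{\rm red}$ and $h$ vanish for $P=0$.

\begin{thm}\label{additive}
Let $p\geq1$.
\begin{enumerate}
\item[(1)] The map $\tilde\kappa_p$ lifts to a natural isomorphism $T^{S^1}\simeq\Omega^{p,\cl}_\add$.
\item[(2)] The map $\tilde\kappa_p$ has a natural retraction $\tilde\rho:\Omega^{p,\cl}\to T^{S^1}$. It lies over the projection $\rho:\Omega^p\to T$ given by \eqref{split}.
\end{enumerate}
\end{thm}

\begin{proof}
Hochschild chains preserve finite sums of categories. So do $T$, $T^{S^1}$ and $T^{S^1}/\on{Fil}^i$. By \eqref{split} and Lemma \ref{stabilise}, for every $q\geq1$ the map $\kappa_q$ induces isomorphisms
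\[
T\simeq T_\add\to\Omega^q_\add,\qquad T\simeq T_\ind\to\Omega^q_\ind.
\]
The map $T^{S^1}\simeq(T^{S^1})_\add\to\Omega^{p,\cl}_\add$ respects complete filtrations. By \eqref{graded} it is invertible on graded pieces, which proves (1).

Likewise, by induction on $i$, the map $T^{S^1}/\on{Fil}^i\to(\Omega^{p,\cl}/\on{Fil}^i)_\ind$ is invertible. Define $\tilde\rho$ as the composite
\[
\Omega^{p,\cl}\longrightarrow\lim_i\,(\Omega^{p,\cl}/\on{Fil}^i)_\ind\simeq\lim_i\,T^{S^1}/\on{Fil}^i=T^{S^1}.
\]
It is a retraction by construction. The stage $i=1$ is a retraction of $\kappa_p$ that kills $\Omega^p_{\rm dec}$, and so it is $\rho$.
\end{proof}

\section{Classification of symplectic and Lagrangian structures}\label{sympsec}

It remains to match the non-degeneracy conditions, and to relate our construction to that of \cite{bd2}.

\subsection{Non-degeneracy}

Let $g:Q\to P$ be a map of admissible families. A point $\omega$ of $|\fib(\Omega^2(P)\to\Omega^2(Q))[-d]|$ is a $2$-form of degree $2-d$ on $\M_P$ with a nullhomotopy on $\M_Q$. At $G\in Q(U)$ it pairs the shifted tangent and normal complexes:
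\begin{equation}\label{formpair}
\omega_G:H_Q(G,G)\otimes H_{P/Q}(G,G)\to\O_U[-d].
\end{equation}
An isotropic structure for a symplectic form is Lagrangian exactly when these pairings are perfect. An additive closed form or isotropic structure is called symplectic or Lagrangian if it is so after forgetting additivity.

\begin{lem}\label{nondeg}
If a relative trace $\eta$ has perfect pairings \eqref{relpair}, then $\kappa_2(\eta)$ has perfect pairings \eqref{formpair}. If $\omega$ has perfect pairings \eqref{formpair}, then $\rho(\omega)$ has perfect pairings \eqref{relpair}.
\end{lem}

\begin{proof}
By Lemma \ref{exp}, the pairing of $\kappa_2(\eta)$ is the polarisation of $\frac12\eta[\at^2]$. This is \eqref{relpair} with $E=F=G$, which gives the first claim.

For the second, apply Corollary \ref{allforms} with $p=2$ to the map $g$, and restrict the two resulting functionals along $\br{\M_Q}\to\br{\M_P}$. We obtain maps
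\[
\xi:\br{\M_Q}\otimes h_{P/Q}\to\O[-d],\qquad \zeta:\br{\M_Q}\otimes h_Q\otimes h_{P/Q}\to\O[-d]
\]
such that
\[
\omega_G(a,b)=\xi(G;[ab])+\zeta(G;[a],[b]),\qquad \rho(\omega)=\xi(0;-).
\]

A pairing of perfect complexes is perfect if it is so at all field-valued points. So let $E,F\in Q(\Spec K)$ for a field $K$. Put $G_0=E\oplus F$ and $G=G_0\oplus G_0[1]$. The map
\[
\Theta\times\Spec K\to\M_Q,\qquad (L,t)\mapsto\cof(t:G_0\to L\otimes G_0),
\]
takes $0$ to $G$ and $1$ to the zero object. Lemma \ref{theta}, with $W=\br{\Spec K}\otimes h_{P/Q}$, gives $\xi(G;-)\simeq\xi(0;-)$. On cohomology we therefore have
\[
\omega_G(a,b)=\rho(\omega)[ab]+\zeta(G;[a],[b]).
\]

Decompose both arguments into blocks according to the four summands of $G$. The classes $[-]$ kill commutators with the idempotents of this decomposition, so they vanish on off-diagonal blocks. Hence the term $\zeta$ vanishes if $a$ lies in the block $H_Q(F,E)$, or if $b$ lies in the block $H_{P/Q}(E,F)$. For the same reason, each of these two blocks pairs trivially with every block but the other. Since $\omega_G$ is perfect, it pairs these two blocks perfectly, and on them it equals $\rho(\omega)[ab]$.
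\end{proof}

\begin{thm}\label{main}
Let $g:Q\to P$ be a map of admissible families.
\begin{enumerate}
\item[(1)] The map $\tilde\kappa_2$ is an isomorphism from the space of Calabi-Yau structures of dimension $d$ on $P$ to the space of additive symplectic forms of degree $2-d$ on $\M_P$. The map $\tilde\rho$ retracts the space of all symplectic forms of degree $2-d$ onto it.
\item[(2)] Fix a Calabi-Yau structure $\tau$ on $P$, and give $\M_P$ the form $\tilde\kappa_2(\tau)$. Then $\tilde\kappa_2$ is an isomorphism from the space of compatible relative Calabi-Yau structures on $g$ to the space of additive Lagrangian structures on $\M_Q\to\M_P$. The map $\tilde\rho$ retracts the space of all Lagrangian structures onto it.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{additive} gives maps
\[
T(P)^{S^1}\xrightarrow{\ \sim\ }\Omega^{2,\cl}_\add(P)\longrightarrow\Omega^{2,\cl}(P)\xrightarrow{\ \tilde\rho\ }T(P)^{S^1},
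\]
natural in $P$, whose composite is the identity. Apply Lemma \ref{nondeg} to the map $P\to0$, with $d-1$ in place of $d$. It shows that $\tilde\kappa_2$ takes Calabi-Yau structures to symplectic forms, and that $\tilde\rho$ takes symplectic forms to Calabi-Yau structures. Since $\tilde\rho\tilde\kappa_2$ is the identity, a trace is non-degenerate if and only if its form is. Restricting to the non-degenerate components proves (1).

By naturality the same sequence exists for the fibres of pullback along $g$. Lemma \ref{nondeg} for $g$, together with (1), then gives the corresponding statement for the spaces of pairs $(\tau,\eta)$. All the maps and homotopies lie over those of (1), and taking fibres over $\tau$ proves (2).
\end{proof}

\subsection{Comparison with left Calabi-Yau structures}

Let $C$ be smooth, with inverse dualising bimodule $C^!$. Recall from \cite[5.3]{bd2} that $\theta:k[d]\to HC^-(C)$ is a {\bf left Calabi-Yau structure} if the induced map $C^![d]\to C$ is invertible. For a functor $f:C\to D$ to a smooth dg category, a nullhomotopy of $f_*\theta$ induces a map of compact bimodules
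\begin{equation}\label{leftrel}
D^![d]\to I:=\fib(D\otimes_CD\to D).
\end{equation}
When $\theta$ is non-degenerate, the nullhomotopy is a compatible relative left Calabi-Yau structure exactly when \eqref{leftrel} is invertible.

Evaluation $C^c\otimes P_C(U)\to\Perf(U)$ induces an equivariant pairing $HH(C)\otimes h_{P_C}\to\O$. Hence we have an $S^1$-equivariant map, natural in $C$,
\[
\nu:HH(C)\to T(P_C).
\]

\begin{defi}
A smooth dg category $C$ {\bf has enough modules} if
\begin{enumerate}
\item[(i)] $\nu$ is an isomorphism, and
\item[(ii)] a compact bimodule $K$ vanishes whenever $K\otimes_{C^e}\Hom_k(E,F)=0$ for all $E,F\in P_C(\Spec k)$.
\end{enumerate}
\end{defi}

\begin{prop}\label{left}
The composite $\tilde\kappa_p\circ\nu$ is the map of \cite[Proposition 5.2]{bd2}. The map $\nu$ takes left Calabi-Yau structures on $C$ to Calabi-Yau structures on $P_C$, and compatible relative structures on $f$ to compatible relative structures on $P_D\to P_C$. If the categories involved have enough modules, these maps of spaces are isomorphisms.
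\end{prop}

\begin{proof}
A family of functors $\mathcal A\to\mathcal B$ parametrised by a space $S$ induces an equivariant map $LS\otimes HH(\mathcal A)\to HH(\mathcal B)$, compatibly with composition. For affines $U$ and $V$, apply this to the pullback functors $\Perf(U)\to\Perf(V)$, parametrised by $S=U(V)$. We get
\[
LU(V)\otimes HH(\Perf(U))\to HH(\Perf(V))\to\O(V).
\]
A point of $LU(V)$ acts here by the ring map $S^1\otimes\O(U)\to\O(V)$ that it classifies. So, as $V$ varies, this is the standard isomorphism $HH(\Perf(U))\simeq\Gamma(LU,\O)$. Now precompose with a functor $E:C^c\to\Perf(U)$. We find that the component of $\kappa\circ\nu$ at $E$ is
\[
HH(C)\xrightarrow{\ E_*\ }HH(\Perf(U))\simeq\Gamma(LU,\O).
\]
This is the map used in \cite{bd2}, which proves the first claim.

For $E,F\in P_C(U)$, let $W=\Hom_U(E,F)$. Smoothness gives
\[
H(E,F)\simeq C^!\otimes_{C^e}W,\qquad H(F,E)^\vee\simeq C\otimes_{C^e}W.
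\]
The pairing of $\nu(\theta)$ is given by capping with $\theta$ and taking the trace in $\Perf(U)$. It is therefore adjoint to the map $C^![d]\to C$ tensored with $W$. Similarly, for $E,F\in P_D(U)$ we have $H_{P_C/P_D}(F,E)^\vee\simeq I\otimes_{D^e}W$, and the relative pairing is adjoint to \eqref{leftrel} tensored with $W$. These are the identifications made in the proof of \cite[Theorem 5.5]{bd2}. They show that $\nu$ preserves non-degeneracy.

If the categories have enough modules, then (ii), applied to the cones of the two bimodule maps, shows that $\nu$ also reflects non-degeneracy. Condition (i) then gives the last claim.
\end{proof}

\section{Applications and examples}\label{examples}

We verify that two classes of categories have enough modules, and then show that the hypotheses of the main theorem cannot be dropped.

\subsection{Smooth and proper categories}

\begin{prop}\label{proper}
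A smooth and proper dg category $C$ has enough modules.
\end{prop}

\begin{proof}
The small category $C^c$ is dualisable, with dual $A=(C^c)^{\rm op}$. Thus $P_C(U)=A\otimes\Perf(U)$ and $h_{P_C}=HH(A)\otimes\O$. Since $HH$ is symmetric monoidal, evaluation pairs $HH(C)$ and $HH(A)$ perfectly. As $\O^*=k$, this proves (i). The bimodules $\Hom_k(E,F)$ include the representable ones, which proves (ii).
\end{proof}

So for such $C$, left Calabi-Yau structures and additive symplectic forms on $\M_C$ are the same thing. We can also describe all forms.

\begin{cor}\label{hodge}
Let $C$ be smooth and proper. The algebra $\bigoplus_pH^*(\M_C,\wedge^p\LL[p])$ is the free graded commutative $H^*(\M_C,\O)$-algebra on the classes $\kappa_q\nu(\alpha)$, where $q\geq1$ and $\alpha$ runs through a homogeneous basis of $HH_*(C)$.
\end{cor}

\begin{proof}
By the previous proof, $h_{P_C}$ is free of finite rank with dual $HH(C)$. Hence
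\[
(\br{\M_C}\otimes h_{P_C}^{\otimes\ell})^*\simeq\Gamma(\M_C,\O)\otimes HH(C)^{\otimes\ell}.
\]
By Lemma \ref{exp}, the isomorphism of Corollary \ref{allforms} sends $\phi\otimes\alpha_1\otimes\dots\otimes\alpha_\ell$ in the summand $(q_1,\dots,q_\ell)$ to $\phi\prod_iq_i!\,\kappa_{q_i}\nu(\alpha_i)$. The sum over all partitions of the $\on{Aut}(\lambda)$-coinvariants is the stated free algebra.
\end{proof}

We do not compute the coefficient ring $H^*(\M_C,\O)$.

\subsection{Calabi-Yau schemes}

Let $X$ be a classical separated scheme of finite type, and let $C=\IndCoh(X)$. This category is of finite type \cite{efimov}, and so it is smooth. As in \cite{bd2}, $P_C(U)$ is the category of perfect complexes $E$ on $X\times U$ whose support is proper over $U$; see also \cite{bnp}. Such a complex acts on coherent complexes by $E(x)=\Gamma(X\times U,x\otimes E)$.

\begin{prop}\label{schemes}
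The category $\IndCoh(X)$ has enough modules.
\end{prop}

\begin{proof}
By Grothendieck-Serre duality, a compact bimodule is a coherent complex $K$ on $X\times X$, and
\[
K\otimes_{C^e}\Hom_k(E,F)=\Gamma(X\times X,K\otimes(E^\vee\boxtimes F)).
\]
Taking for $E$ and $F$ Koszul complexes supported at closed points, we get (ii) from Nakayama's lemma.

For (i), write $P=P_C$. A $C$-bimodule $K$ gives a $P$-bimodule $H_K(E,F)=\Hom_{C^e}(K,\Hom_U(E,F))$. Evaluation gives a map $\nu_K:HH(C;K)\to h_P(H_K)^*$, which is exact in $K$ and equals $\nu$ for the diagonal bimodule. By smoothness it is enough to treat representable $K$. In that case $\nu_K$ has the form
\[
\Hom_X(x,y)\to h_P(N)^*,\qquad N(E,F)=E(y)^\vee\otimes F(x),
\]
for coherent complexes $x$ and $y$.

Let $\mathcal Z(U)$ be the directed set of closed subsets $Z\subset X\times U$ that are proper over $U$ and have quasi-compact complement. Then $P(U)$ is the union of the categories $\Perf_Z(X\times U)$ of complexes supported on $Z$. Hence $h_P(N)(U)=\colim_{Z\in\mathcal Z(U)}J_{U,Z}$, where
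\[
J_{U,Z}=HH(\Perf_Z(X\times U)/U;N).
\]
The modules $J_{U,Z}$ commute with base change in $U$. Define a map of pairs $(U,Z)\to(U',Z')$ to be a map $U\to U'$ carrying $Z$ into $Z'$. For a fixed affine $V$, the functor $(U,Z,V\to U)\mapsto Z_V\in\mathcal Z(V)$ is a right adjoint, and so it is cofinal. It follows that $h_P(N)=\colim_{(U,Z)}\br{U,J_{U,Z}}$, and therefore
\[
h_P(N)^*\simeq\lim_{(U,Z)}\Hom_U(J_{U,Z},\O_U).
\]

The term indexed by $(U,Z)$ is the complex of $U$-linear natural transformations $E(x)\to E(y)$, for $E$ in $\Perf_Z(X\times U)$. The category $\QCoh_Z(X\times U)$ is self-dual over $U$ under $\Gamma(-\otimes-)$. Moreover, restriction identifies it with $\QCoh(\widehat Z)$, where $\widehat Z$ is the formal completion of $X\times U$ along $Z$ \cite[7.1]{gr}. So this term is $\Hom_{\widehat Z}(x,y)$. Thus $\nu_K$ is pullback of morphisms along the map of prestacks
\[
\colim_{(U,Z)}\widehat Z\longrightarrow X.
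\]
By the same cofinality, the $V$-points of the source are the directed union, over $Z\in\mathcal Z(V)$, of the spaces of maps $V\to X$ whose graph lies in $Z$. Since $X$ is separated, every graph belongs to $\mathcal Z(V)$. The map of prestacks is therefore an isomorphism, and so is $\nu_K$.
\end{proof}

\begin{cor}\label{volume}
If $X$ is Gorenstein of pure dimension $d$, the space of additive symplectic forms of degree $2-d$ on $\M_X$ is the set of trivialisations of $K_X$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Propositions \ref{left} and \ref{schemes}, this is the space of left Calabi-Yau structures of dimension $d$ on $C$. We have $HH(C)\simeq\Hom_{X\times X}(\Delta_*\O_X,\Delta_*K_X[d])$, and the non-degenerate classes are the invertible maps; see \cite[Proposition 5.12]{bd1} and its proof. Thus $HH_i(C)=0$ for $i>d$, and $|HC^-(C)[-d]|$ is the discrete set $H^0(X,K_X)$. Its non-degenerate elements are the trivialisations.
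\end{proof}

\subsection{Necessity of the hypotheses}\label{limits}

\begin{ex}
Additivity cannot be omitted from the classification. For $C=\Vect$, the pairing of $\ch_2+\ch_1^2$ at $E$ differs from the trace pairing by the operator $a\mapsto a+2\tr(a)\cdot1$. This operator is invertible because $1+2\chi(E)\neq0$, so the form is symplectic. By Corollary \ref{hodge} it is not a multiple of $\ch_2$. The retraction $\tilde\rho$ sends it to the standard trace.
\end{ex}

\begin{ex}
Families cannot be replaced by left Calabi-Yau structures in general. The first Weyl algebra $A$ is Calabi-Yau of dimension $2$, with $HH(A)\simeq k[2]$, so its left Calabi-Yau structures form a torsor under $k^\times$. It has no non-zero finite-dimensional modules over any extension of $k$. Its family of pseudo-perfect modules is therefore zero, and all these structures give the same form.

Now let $C=\on{Mod}(A)\times\Vect$. The two factors have different Calabi-Yau dimensions, so $C$ has no left Calabi-Yau structure. But $P_C=\Perf(-)$ is Calabi-Yau of dimension $0$. Thus the hypothesis of Theorem \ref{main} is strictly weaker than that of \cite{bd2}.
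\end{ex}

\end{document}
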